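\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\QZ}{\Q_\ell/\Z_\ell}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}_\ell}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\et}{\text{\'et}}
\newcommand{\ul}{\underline}

\begin{document}
\title{Two Cycle Class Maps on Torsion Higher Chow Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

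\begin{abstract}
Alexandrou showed that Bloch's map and the \'etale motivic cycle class map agree up to sign on torsion cycles of order prime to the characteristic. We prove this for all primes, and we study the same question for the higher Chow groups $\CH^i(X,n)$. For all $i>n\geq2$ the comparison fails, in every characteristic and at every prime. For $n=1$ it follows from the motivic Bass conjecture, and over finite fields it is equivalent to a case of Parshin's conjecture. The counterexamples come from a semi-abelian variety $X$ over a finitely generated field such that $\CH^3(X,2)$ contains infinitely many copies of $\Q/\Z$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth variety over a field $k$ and let $\ell$ be a prime. For $X$ projective and $k$ algebraically closed, Bloch \cite{Bl79} attached to each $\ell$-primary torsion cycle of codimension $i$ a class in $H^{2i-1}(X_\et,\QZ(i))$. He assumed $\ell\neq\operatorname{char}k$; the remaining prime was treated by Gros and Suwa \cite{GS1}. For $\ell\ne\operatorname{char}k$, Alexandrou and Schreieder \cite{AS} extended Bloch's map to arbitrary $X$ and $k$. Their map takes values modulo a subgroup $M^{2i-1}(X)$ that is defined by continuous \'etale cohomology. The cycle class map to Lichtenbaum cohomology gives a second map, with values modulo a subgroup $I^{2i-1}(X)$ that is defined by motivic cohomology. The main result of \cite{Ale} is that, for $\ell\neq\operatorname{char}k$, the two subgroups are equal and the two maps differ by a sign. For projective varieties over $\mathbb C$ this goes back to \cite{RS}.

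Both constructions make sense for every prime and for higher Chow groups. Fix integers $i>n\geq0$ and put
\[ c=i-n-1,\qquad m=i+c=2i-n-1. \]
If $\ell=\operatorname{char}k$, we read $\Z/\ell^r(i)$ as $W_r\Omega^i_{X,\log}[-i]$. Define
\begin{align*}
I^{i,n}(X)&=\im\bigl(\CH^i(X,n+1)\otimes\Q_\ell\to H^m(X_\et,\QZ(i))\bigr),\\
M^{i,n}(X)&=\im\bigl(\varinjlim_{k'}N^cH^m_{cont}(X_{k'},\Q_\ell(i))\to H^m(X_\et,\QZ(i))\bigr).
\end{align*}
Here $N^\ast$ is the coniveau filtration, and $X_{k'}$ runs through the base changes of a fixed model of $X$ to the finitely generated subfields $k'\subset k$ that contain its field of definition. In Section \ref{sec:compare} we define maps
\begin{align*}
\alpha^{i,n}_X&\colon\CH^i(X,n)[\ell^\infty]\longrightarrow H^m(X_\et,\QZ(i))/I^{i,n}(X),\\
\lambda^{i,n}_X&\colon\CH^i(X,n)[\ell^\infty]\longrightarrow H^m(X_\et,\QZ(i))/M^{i,n}(X).
\end{align*}
For $n=0$ and $\ell\neq\operatorname{char}k$, these are the groups and maps of \cite{Ale}. Our first result removes the restriction on the prime.

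\begin{theorem}\label{thm:A}
Let $X$ be a smooth variety over a field $k$ and let $\ell$ be any prime, possibly the characteristic of $k$. Then $I^{i,0}(X)=M^{i,0}(X)$ and $\lambda^{i,0}_X=-\alpha^{i,0}_X$ for all $i\geq1$.
\end{theorem}

One would like to have this for all $n$. We shall see that $I^{i,n}(X)\subset M^{i,n}(X)$ and that $\lambda^{i,n}_X$ is always the reduction of $-\alpha^{i,n}_X$, so the question is whether the two subgroups coincide. Our main result gives a negative answer for every $n\geq2$.

\begin{theorem}\label{thm:B}
Every field $k$ has a finitely generated extension $K$ with the following property. For all $i>n\geq2$, there is a smooth variety $X$ over $K$ such that, for every prime $\ell$, the group $\CH^i(X,n)$ has a subgroup isomorphic to $(\QZ)^{\oplus\N}$ on which $\alpha^{i,n}_X$ is injective and $\lambda^{i,n}_X$ is zero. In particular, $I^{i,n}(X)\neq M^{i,n}(X)$.
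\end{theorem}

This rests on the following statement, which is of most interest when $k$ is $\Q$ or $\mathbb F_p$.

\begin{theorem}\label{thm:C}
Let $k$ be a field, let $E$ be an elliptic curve over its prime field and let $K=k(E^8)$. There is a semi-abelian variety $X$ over $K$ such that:
\begin{enumerate}[label=$(\roman*)$]
\item $\CH^3(X,2)$ contains a subgroup isomorphic to $(\Q/\Z)^{\oplus\N}$.
\item $\CH^3(X,2)$ contains a class of infinite order whose image in $H^4_{cont}(X,\Q_\ell(3))$ vanishes for every prime $\ell$.
\end{enumerate}
\end{theorem}

Over finitely generated fields, Jannsen's cycle class map on Chow groups can kill torsion cycles \cite{SS,AS}, but in positive characteristic the Tate and Beilinson conjectures imply that its kernel is torsion \cite{Ka23}. Part $(ii)$ shows that the latter property fails for higher Chow groups of open varieties. For divisibility results of a different kind, over finite and separably closed fields, see \cite{CTS}; for torsion higher Chow cycles over $\mathbb C$, see \cite{AZ}.

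We do not settle the case $n=1$, but we relate it to standard conjectures.

\begin{proposition}\label{prop:D}
\begin{enumerate}[label=$(\roman*)$]
\item Suppose that $\CH^2(\mathcal W)$ and $\CH^2(\mathcal W,1)$ are finitely generated for all equi-dimensional schemes $\mathcal W$ of finite type over $\Z$, as the motivic Bass conjecture predicts. Then $I^{i,1}(X)=M^{i,1}(X)$ for all $k$, $X$, $\ell$ and $i\geq2$.
\item Let $k$ be finite and $\ell\neq\operatorname{char}k$. Then $I^{i,1}(X)=M^{i,1}(X)$ holds for all smooth $X$ over $k$ and all $i\geq2$ if and only if $\CH^2(Y,1)$ is torsion for all smooth projective $Y$ over $k$, as Parshin's conjecture predicts.
\end{enumerate}
\end{proposition}

So the bound $n\geq2$ in Theorem \ref{thm:B} cannot be lowered without disproving the motivic Bass conjecture. Our examples are not projective, and we do not know whether projective examples exist.

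The proofs begin by expressing $M^{i,n}/I^{i,n}$ through the divisible torsion in the groups $\CH^{n+1}(W,n)$, for closed subsets $W\subset X$ of codimension $c$. For $n=0$ there is no such torsion. For $n=2$ we write down classes $\xi_{a,b}$, indexed by pairs of integer vectors, which depend polynomially on $a$ and on $b$ once they are multiplied by a certain greatest common divisor $h(a,b)$. This divisor becomes arbitrarily divisible by $\ell$ near the $\ell$-adic points of a quadric that has no rational point. Each such point yields a divisible class, and double residues show that these classes are independent.

\subsection{Notations}
A variety is an integral separated scheme of finite type over a field. For an abelian group $G$, we write $\Div G$ for the maximal divisible subgroup of the $\ell$-primary torsion subgroup $G[\ell^\infty]$. We write $A^p(Y,K_q)$ for the cohomology in codimension $p$ of the Gersten complex of Milnor K-theory of weight $q$ \cite{Ro}. For equi-dimensional $Y$ over a field, the coniveau spectral sequence and the computation of motivic cohomology in weights $0$ and $1$ give
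\[\CH^2(Y,1)\simeq A^1(Y,K_2)\quad\text{and}\quad\CH^3(Y,2)\simeq A^1(Y,K_3).\]
For schemes of finite type over $\Z$, we take the first formula as the definition.

\section{\'Etale Motivic Cohomology with Supports}
Throughout this section $X$ is a smooth variety over $k$ and $W\subset X$ is closed of pure codimension $c\geq0$.

\subsection{Comparison to motivic cohomology}
Let $\Z(i)$ be Bloch's cycle complex. We denote its Zariski and \'etale hypercohomology with supports in $W$ by $H^j_{M,W}$ and $H^j_{L,W}$. Localization \cite{Bl94,Le} gives $H^j_{M,W}(X,\Z(i))=\CH^{i-c}(W,2i-j)$. By \cite{GL00,GL01}, the \'etale complex $\Z(i)\otimes^{\mathbb L}\Z/\ell^r$ is $\mu_{\ell^r}^{\otimes i}$ if $\ell\neq\operatorname{char}k$, and $W_r\Omega^i_{X,\log}[-i]$ otherwise. Statements that are proved over perfect fields extend to our setting by writing $X$ as a limit of smooth varieties over the prime field.

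\begin{lemma}\label{lem:BL}
The map $H^j_{M,W}(X,\Z(i))\to H^j_{L,W}(X,\Z(i))$ has torsion kernel and cokernel for all $j$. It is bijective for $j\leq i+c+1$.
\end{lemma}
\begin{proof}
Let $\epsilon\colon X_\et\to X_{\mathrm{Zar}}$ be the map of sites and let $\mathcal C$ be the cone of $\Z(i)\to R\epsilon_\ast\Z(i)_\et$. By the Beilinson--Lichtenbaum theorem \cite{Vo,GL00,GL01}, the sheaf $\mathcal H^q(\mathcal C)$ is zero for $q\leq i+1$ and is $R^{q-1}\epsilon_\ast\Q/\Z(i)$ for $q\geq i+2$; see \cite[\S2]{Ka12}. These sheaves are torsion, which gives the first claim. They have Gersten resolutions, by \cite{BO} away from the characteristic and by \cite{GS2,Sh} at the characteristic. Hence $H^s_W(X,\mathcal H^q(\mathcal C))=0$ for $s<c$, and so $H^j_W(X,\mathcal C)=0$ for $j\leq i+c+1$.
\end{proof}

\subsection{Comparison to continuous cohomology}
Put $C=R\Gamma_W(X_\et,\Z(i))$ and $\widehat C=R\varprojlim_r(C\otimes^{\mathbb L}\Z/\ell^r)$. Then $H^j(\widehat C)$ is the continuous cohomology $H^j_{cont,W}(X,\Z_\ell(i))$ of \cite{Ja88}, and $\Q_\ell$-coefficients are obtained by inverting $\ell$. There are Bockstein maps
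\[
H^j_W(X_\et,\QZ(i))\xrightarrow{\ \delta\ }H^{j+1}(C)[\ell^\infty]\longrightarrow H^{j+1}(\widehat C)[\ell^\infty],
\]
and we denote the composite by $\widehat\delta$. The maps $\delta$ and $\widehat\delta$ are surjective. The kernel of $\delta$ is $H^j(C)\otimes\QZ$, and the kernel of $\widehat\delta$ is the image of $H^j_{cont,W}(X,\Q_\ell(i))$. The next lemma is standard; compare \cite[\S5]{Ja88} and \cite[\S3]{Ka12}.

\begin{lemma}\label{lem:div}
We have $\ker\widehat\delta=\delta^{-1}(\Div H^{j+1}(C))$. Moreover, $H^j(\widehat C)$ has no non-zero $\ell$-divisible subgroup.
\end{lemma}
\begin{proof}
There is a distinguished triangle $R\Hom(\Z[1/\ell],C)\to C\to\widehat C$, and $C$ is isomorphic to the product of its shifted cohomology groups. So the kernel of $H^{j+1}(C)\to H^{j+1}(\widehat C)$ is the image of $\Hom(\Z[1/\ell],H^{j+1}(C))$, which is the maximal $\ell$-divisible subgroup. The $\ell$-primary torsion of this subgroup is $\Div H^{j+1}(C)$. The second claim follows by the same argument applied to $\widehat C$, which is its own completion.
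\end{proof}

\section{Comparing the two cycle class maps}\label{sec:compare}
Let $i,n,c,m$ be as in the introduction. By Lemma \ref{lem:BL} with $W=X$, the kernel of $\delta$ on $H^m(X_\et,\QZ(i))$ is $I^{i,n}(X)$. We therefore identify
\[
H^m(X_\et,\QZ(i))/I^{i,n}(X)=H^{m+1}_L(X,\Z(i))[\ell^\infty],
\]
and we let $\alpha^{i,n}_X$ be the restriction of the comparison map $\CH^i(X,n)\to H^{m+1}_L(X,\Z(i))$ to $\ell$-primary torsion.

To define $\lambda^{i,n}_X$, assume first that $k$ is finitely generated. Let $z$ be a cycle that represents a class in $\CH^i(X,n)[\ell^\infty]$. Then $\ell^rz$ is the boundary of a cycle of codimension $i$ on $X\times\Delta^{n+1}$. Both cycles lie over a closed subset $\iota\colon W\hookrightarrow X$ of pure codimension $c$, so $z$ defines a torsion class in $\CH^{n+1}(W,n)$. Its image in $H^{m+1}_{cont,W}(X,\Z_\ell(i))$ equals $\widehat\delta(\gamma)$ for some $\gamma\in H^m_W(X_\et,\QZ(i))$. We set
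\[\lambda^{i,n}_X(z)=-\iota_\ast\gamma\pmod{M^{i,n}(X)}.\]
For arbitrary $k$, we first descend $z$ to a finitely generated subfield. If $n=0$ and $\ell\neq\operatorname{char}k$, this is the map of \cite{AS}: that map commutes with $\iota_\ast$, and on $W$ its composite with $-\widehat\delta$ is the continuous cycle class \cite[Lemma 3.5]{AS}.

\begin{proposition}\label{prop:key}
We have $I^{i,n}(X)\subset M^{i,n}(X)$. The map $\lambda^{i,n}_X$ is well defined and equals the reduction of $-\alpha^{i,n}_X$ modulo $M^{i,n}(X)$. If $k$ is finitely generated, then
\[
M^{i,n}(X)/I^{i,n}(X)=\sum_W\alpha^{i,n}_X\bigl(\iota_\ast\Div\CH^{n+1}(W,n)\bigr),
\]
where $W$ runs through the closed subsets of $X$ of pure codimension $c$.
\end{proposition}
\begin{proof}
Both $I^{i,n}(X)$ and $M^{i,n}(X)$ are the unions of the images of their counterparts over finitely generated subfields. We may thus assume that $k$ is finitely generated. Write $\delta_W$ and $\widehat\delta_W$ for the Bockstein maps in degree $m$ with supports in $W$. By definition, $M^{i,n}(X)$ is the sum of the groups $\iota_\ast\ker\widehat\delta_W$. Every class in $\CH^i(X,n+1)$ is supported on some $W$, which gives the inclusion.

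Since $m+1=i+c+1$, Lemma \ref{lem:BL} gives $H^{m+1}_{L,W}(X,\Z(i))=\CH^{n+1}(W,n)$. By Lemma \ref{lem:div}, $\delta_W$ maps $\ker\widehat\delta_W$ onto $\Div\CH^{n+1}(W,n)$. This proves the formula.

Finally, let $z$, $W$ and $\gamma$ be as above, and choose $\gamma'$ with $\delta_W(\gamma')=[z]\in\CH^{n+1}(W,n)$. Then $\iota_\ast\gamma'$ represents $\alpha^{i,n}_X(z)$, and $\gamma-\gamma'\in\ker\widehat\delta_W$.
\end{proof}

We now use that a regular scheme of finite type over $\Z$ has finitely generated unit group and Picard group \cite{Ka06}. Spreading out a dense regular open subset shows that $\CH^1(W)$ is finitely generated for every equi-dimensional scheme $W$ of finite type over a finitely generated field. If the field is finite, the same holds for $\CH^1(W,1)$, which embeds into the units of such an open subset. Finite generation of divisor classes also underlies \cite{AS,Ale}.

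\begin{corollary}[=Theorem \ref{thm:A}]
For every prime $\ell$, we have $I^{i,0}(X)=M^{i,0}(X)$ and $\lambda^{i,0}_X=-\alpha^{i,0}_X$.
\end{corollary}
\begin{proof}
We may assume that $k$ is finitely generated. Then $\Div\CH^1(W)=0$ for all $W$, and Proposition \ref{prop:key} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}]
$(i)$ We show that $\CH^2(W,1)$ has no non-zero divisible subgroup, for $W$ reduced and equi-dimensional over a finitely generated field $k$. Spread $W$ out to a flat morphism $\mathcal W\to T$, where $T$ is regular, integral and of finite type over $\Z$, with function field $k$. After shrinking $T$, there is a finite flat $T'\to T$, say of degree $e$, with $T'$ integral, such that the reduced components $\mathcal W'_j$ of $\mathcal W\times_TT'$ are flat over $T'$ with geometrically integral fibres.

Let $G$ be the group of vertical cycles of codimension two on $\mathcal W$, modulo the divisors of rational functions on vertical prime divisors. We have an exact sequence
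\[\CH^2(\mathcal W,1)\longrightarrow\CH^2(W,1)\longrightarrow G.\]
The kernel $G'$ of $G\to\bigoplus_{t\in T^{(1)}}\CH^1(\mathcal W_t)$ is generated by the components of the fibres over points of codimension two. Pulling back to $\mathcal W'_j$ and pushing forward gives maps $\CH^2(T')\to G$, and the sum of their images contains $eG'$. Thus $eG'$ is finitely generated, as is each $\CH^1(\mathcal W_t)$. So a divisible subgroup of $\CH^2(W,1)$ maps to zero in $G$. It then lies in the image of $\CH^2(\mathcal W,1)$, and hence is zero.

$(ii)$ Put $H(W)=\CH^2(W,1)\otimes\Z_{(\ell)}$. If $U\subset W$ is the complement of a closed subset of pure codimension one, then $H(W)\to H(U)$ has finitely generated kernel and cokernel, by localization. If $Y$ is smooth and projective, then $H^j(Y_\et,\QZ(2))$ is finite for $j=2,3$ by the Weil conjectures \cite{CTSS}. By Lemma \ref{lem:BL}, the torsion of $H(Y)$ is then finite and $H(Y)\otimes\QZ=0$. Hence $H(Y)$ is the direct sum of a finite group and a $\Q$-vector space $V_Y$.

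Suppose that $V_Y=0$ for all $Y$. By \cite{dJ}, a small dense open subset of any reduced $W$ has a finite flat cover that is open in a smooth projective scheme. Taking norms, we find that a non-zero multiple of $H(W)$ is finitely generated. So $\Div H(W)=0$, and Proposition \ref{prop:key} gives $I^{i,1}=M^{i,1}$.

Conversely, let $0\neq z\in V_Y$, and let $X$ be the complement of a divisor that supports $z$. (Removing supports is a device of Jannsen \cite{Ja90}.) The kernel of $\Q z\to H(X)$ is non-zero and finitely generated over $\Z_{(\ell)}$, so $H(X)$ contains $\QZ$. As $\alpha_X^{2,1}$ is injective by Lemma \ref{lem:BL}, Proposition \ref{prop:key} gives $I^{2,1}(X)\neq M^{2,1}(X)$.
\end{proof}

\section{Divisible subgroups of higher Chow groups}
Let $k$ and $E$ be as in Theorem \ref{thm:C}. All objects below are defined over the prime field, and we base change them to $k$.

\subsection{The semi-abelian variety}
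Let $\Lambda=\Z^4$, with basis $e_0,\dots,e_3$ and positive definite form
\[\langle a,b\rangle=a_0b_0+a_1b_1+a_2b_2+7a_3b_3.\]
Put $B=E^4$, $S=B\times B$ and $K=k(S)$, and write $(x,y)$ for a point of $S$. We view a vector $a\in\Lambda$ as the homomorphism $B\to E$, $x\mapsto\sum a_ix_i$. For $a\neq0$, let $\Gamma_a=a^\ast[0]$. If $a$ is primitive, then $\Gamma_a$ is an abelian subvariety.

Let $\mathfrak b\subset\Z[s_0,\dots,s_3,t_0,\dots,t_3]$ be the bigraded ideal generated by the bilinear forms $s_it_j-s_jt_i$ and $\langle s,t\rangle$. Modulo $\mathfrak b$ we have $\langle s,s\rangle t_j\equiv s_j\langle s,t\rangle\equiv 0$. Hence
\begin{equation}\label{eq:ideal}
\langle s,s\rangle t_j\in\mathfrak b\quad\text{and, by symmetry,}\quad\langle t,t\rangle s_j\in\mathfrak b .
\end{equation}
For primitive $a,b\in\Lambda$, let $h(a,b)$ be the greatest common divisor of the values of the generators of $\mathfrak b$ at $(a,b)$. By \eqref{eq:ideal}, it divides $\langle a,a\rangle$ and $\langle b,b\rangle$; in particular it is non-zero.

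Let $L=\Hom(\mathfrak b_{2,2},\Z)$, and define $v_{a,b}\in L$ by $v_{a,b}(F)=F(a,b)/h(a,b)$. This is a primitive vector of $L$, and it does not depend on the signs of $a$ and $b$. Choose bases $F_1,\dots,F_d$ of $\mathfrak b_{1,2}$ and $F'_1,\dots,F'_d$ of $\mathfrak b_{2,1}$, and put $J=E^d\times E^d$. For $v\in L$, define homomorphisms $u_1(v),u_2(v)\colon S\to J$ by
\[
u_1(v)=\Bigl(\bigl(\textstyle\sum_iv(s_iF_j)x_i\bigr)_j,\,0\Bigr),\qquad
u_2(v)=\Bigl(0,\,\bigl(\textstyle\sum_iv(t_iF'_j)y_i\bigr)_j\Bigr),
\]
and let $u(v)=u_1(v)+u_2(v)$. In particular,
\begin{equation}\label{eq:u}
u(v_{a,b})=\Bigl(\Bigl(\frac{F_j(a,b)}{h(a,b)}\,a(x)\Bigr)_j,\ \Bigl(\frac{F'_j(a,b)}{h(a,b)}\,b(y)\Bigr)_j\Bigr).
\end{equation}

\begin{lemma}\label{lem:special}
Assume that $k$ is algebraically closed. Let $0\neq v\in L$ and let $Z\subset S$ be a subvariety of codimension at most two on which $u(v)$ vanishes. Then there are primitive $a,b\in\Lambda$, determined by $v$ up to signs, such that $Z$ is a translate of $\Gamma_a\times\Gamma_b$ and $v\in\Z v_{a,b}$.
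\end{lemma}
\begin{proof}
The products $s_iF_j$ span $\mathfrak b_{2,2}$, and so do the products $t_iF'_j$. Hence the integer matrices of $u_1(v)$ and $u_2(v)$ are both non-zero. The codimension of $\ker u(v)$ is the sum of their ranks, so both have rank one. Let $a$ and $b$ be primitive vectors that span their row spaces. Then $Z$ is a component of $\ker u(v)$, and thus a translate of $\Gamma_a\times\Gamma_b$.

Now $v$ kills the product of $\mathfrak b_{1,2}$ with any linear form in $s$ that vanishes at $a$, and similarly for $t$ and $b$. So for each $\omega\in\mathfrak b_{1,1}$ there is a constant $\kappa_\omega\in\Q$ with $v(P\omega)=P(a,b)\kappa_\omega$ for all bilinear forms $P$. Taking $P=\omega'\in\mathfrak b_{1,1}$ gives $\omega'(a,b)\kappa_\omega=\omega(a,b)\kappa_{\omega'}$. Since some $\omega'(a,b)$ is non-zero, $v$ is proportional to $v_{a,b}$.
\end{proof}

For a point $P=(P_j)$ of $J$ with values in a field, put $[P]=\sum_j\pr_j^\ast([P_j]-[0])$. The map $P\mapsto[P]$ is an injective homomorphism to $\Pic^0$. Choose a basis $v_1,\dots,v_N$ of $L$, and let $\mathcal L_j$ be the line bundle on $J\times S$ given by the relative divisor $[u(v_j)]$. Let $\mathcal V$ be the total space of $\bigoplus_j\mathcal L_j$. Let $\mathcal Y_j\subset\mathcal V$ be the divisor on which the $j$-th coordinate vanishes, and put $\mathcal Y=\bigcup_j\mathcal Y_j$. We define $X$ as the generic fibre of $\mathcal V\setminus\mathcal Y\to S$:
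\[X=(\mathcal V\setminus\mathcal Y)_K.\]
By the Weil--Barsotti formula, $X$ is an extension of $J_K$ by $\mathbb G_m^N$. The class $[u(v)]$ vanishes in $\Pic(X)$ for all $v\in L$.

\subsection{Theta functions}
Fix a local parameter $\tau$ at the origin of $E$. Let $\sum n_a(a)$ be a formal sum of non-zero vectors in $\Z^\nu$ with $\sum n_a\,a\otimes a=0$. By the theorem of the cube, the divisor $\sum n_a\,a^\ast[0]$ on $E^\nu$ is principal. Let $\vartheta(\sum n_a(a))$ be the function with this divisor whose quotient by $\prod(\tau\circ a)^{n_a}$ takes the value $1$ at the origin. The map $\vartheta$ is multiplicative. It is compatible with every linear map $\Z^\nu\to\Z^{\nu'}$ that kills no vector of the sum.

We call the vectors $\pm e_i$ and $\pm(e_i+e_j)$, $i<j$, \emph{auxiliary}. For $0\neq a\in\Lambda$, put
\[
g_a=\vartheta\Bigl((a)-\sum_ia_i^2(e_i)-\sum_{i<j}a_ia_j\bigl((e_i+e_j)-(e_i)-(e_j)\bigr)\Bigr)\in k(B)^\ast .
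\]
The divisor of $g_a$ is $\Gamma_a$ plus a combination of the $\Gamma_e$ with $e$ auxiliary. On $B$ we have $\vartheta(\sum n_a(a))=\prod g_a^{n_a}$ whenever the left side is defined.

Let $\Lambda_1=\{1\}\times\Z^3\subset\Lambda$. We regard $a\in\Lambda$ as a $k(B)$-point of $E$ and set
\[\rho_a=([a]-[0])\cdot\{g_a\}\in A^1(E_{k(B)},K_2)\qquad(a\in\Lambda_1).\]
The following lemma is a variant of a computation of Goncharov and Levin \cite{GoL}.

\begin{lemma}\label{lem:cubic}
The map $a\mapsto\rho_a$ on $\Lambda_1$ is polynomial of degree at most three, that is, its fourth differences vanish.
\end{lemma}
\begin{proof}
Let $a\in\Lambda_1$ and $w_1,\dots,w_4\in\{0\}\times\Z^3$. Consider the formal sums
\begin{align*}
\textstyle\sum n_p(p)&=(a+w_1+w_2)-(a+w_1)-(a+w_2)+(a),\\
\textstyle\sum m_q(q)&=(-w_3-w_4)-(-w_3)-(-w_4)+(0).
\end{align*}
We have to show that $\sum n_pm_q\rho_{p-q}=0$. Both sums have degree zero and add up to zero in $\Lambda$, so they define principal divisors on $E_{k(B)}$. Their supports are disjoint, because $p_0=1$ and $q_0=0$. In $\Lambda\oplus\Z z$, form
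\[
f=\vartheta\Bigl(\sum n_p\bigl((p-z)-(p)\bigr)\Bigr),\qquad f'=\vartheta\Bigl(\sum m_q\bigl((z-q)-(a-q)\bigr)\Bigr).
\]
As functions on $E_{k(B)}$, they have divisors $\sum n_p[p]$ and $\sum m_q[q]$. Substituting $z\mapsto q$ and $z\mapsto p$ gives
\[f(q)=\prod_p(g_{p-q}/g_p)^{n_p},\qquad f'(p)=\prod_q(g_{p-q}/g_{a-q})^{m_q}.\]
The tame symbol of $\{f,f'\}$ yields the relation
\[\sum n_p[p]\cdot\{f'(p)\}-\sum m_q[q]\cdot\{f(q)\}=0.\]
The factors $g_p$ and $g_{a-q}$ contribute products of a principal divisor with a constant, and these vanish. What remains is $\sum n_pm_q([p]-[q])\cdot\{g_{p-q}\}=0$. Since $[p]-[q]\sim[p-q]-[0]$, the lemma follows.
\end{proof}

For $a,b\in\Lambda_1$, we define
\begin{equation}\label{eq:xi}
\xi_{a,b}=[u_1(v_{a,b})]\cdot\{g_a(x),g_b(y)\}=[u_2(v_{a,b})]\cdot\{g_b(y),g_a(x)\}\in A^1(X,K_3).
\end{equation}
The two expressions agree because $[u(v_{a,b})]=0$ on $X$. Let $\Xi\subset\CH^3(X,2)$ be the subgroup generated by these classes.

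Let $\mathcal P$ be the dual of the $\Q$-vector space of quartic forms on $\Lambda$, and let $\ul a\in\mathcal P$ be evaluation at $a$. The elements $\ul a$ with $a\in\Lambda_1$ generate a lattice $\Pi\subset\mathcal P$.

\begin{lemma}\label{lem:relations}
Fix $b\in\Lambda_1$. Then $\ul a/h(a,b)\mapsto\xi_{a,b}$ extends to a homomorphism $\Theta_b$ on the subgroup of $\mathcal P$ generated by the elements $\ul a/h(a,b)$, $a\in\Lambda_1$. The same holds with the roles of $a$ and $b$ exchanged. In particular, there is a homomorphism
\[\Theta\colon\Pi\otimes\Pi\longrightarrow\Xi\quad\text{with}\quad\Theta(\ul a\otimes\ul b)=h(a,b)\,\xi_{a,b}.\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cubic}, $\rho_a=\sum_\nu P_\nu(a)\rho^{(\nu)}$ for fixed classes $\rho^{(\nu)}$ and integer-valued polynomials $P_\nu$ on $\Lambda_1$ of degree at most three. By \eqref{eq:u} and the first expression in \eqref{eq:xi},
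\[
\xi_{a,b}=\sum_{j,\nu}\frac{P_\nu(a)F_j(a,b)}{h(a,b)}\ \pr_j^\ast\rho^{(\nu)}\cdot\{g_b(y)\}.
\]
Each numerator has degree at most four in $a$, so it is the restriction of a quartic form to $\Lambda_1$. This gives $\Theta_b$. The second expression in \eqref{eq:xi} gives the symmetric statement.
\end{proof}

\subsection{Detecting classes by residues}
Let $\phi$ be a function from pairs of primitive vectors in $\Lambda$ to an abelian group. We call $\phi$ \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item $\sum_jn_j\phi(a,b_j)=0$ whenever $n_j\in\Z$ and $\sum_jn_j\ul b_j/h(a,b_j)=0$ in $\mathcal P$;
\item the same holds with the two variables exchanged;
\item $\phi(a,b)=0$ if $a$ or $b$ is auxiliary.
\end{enumerate}
Such a function does not depend on the signs of $a$ and $b$. Our aim is to show that $\xi_{a,b}\mapsto\phi(a,b)$ is well defined on $\Xi$.

Assume for now that $k$ is algebraically closed. A cycle of codimension two on $S$ with coefficients in $L$ is \emph{special} if it has the form $\sum n_Zv_{a_Z,b_Z}[Z]$, where $n_Z\in\Z$ and $Z$ is a translate of $\Gamma_{a_Z}\times\Gamma_{b_Z}$. On such a cycle we give $\phi$ the value $\sum n_Z\phi(a_Z,b_Z)$.

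Let $D\subset S$ be a prime divisor with normalization $\widetilde D$. We write the group $L\otimes k(D)^\ast$ additively. An element $f$ of it is \emph{special} if $u(\ord_Zf)$ vanishes on $Z$ for every prime divisor $Z\subset\widetilde D$. In this case, the push-forward $\dv(f)$ of its divisor to $S$ is a special cycle, by Lemma \ref{lem:special}.

\begin{lemma}\label{lem:divisor}
If $\phi$ is admissible and $f\in L\otimes k(D)^\ast$ is special, then $\phi(\dv(f))=0$.
\end{lemma}
\begin{proof}
We may assume that $\dv(f)\neq0$. For $F\in\mathfrak b_{2,2}=L^\vee$, let $f_F\in k(D)^\ast$ be the corresponding component of $f$. For $p\in\Z^4$, consider the map $E\to B$, $z\mapsto(p_0z,\dots,p_3z)$. The line bundle of any translate of $\Gamma_b$ pulls back to one of degree $(b\cdot p)^2$, where $b\cdot p=\sum b_ip_i$.

Suppose first that $D$ does not dominate the first factor of $S$. Then $D$ is a translate of $\Gamma_a\times B$ for some primitive $a$, and $\dv(f)=\sum n_Zv_{a,b_Z}[Z]$. By \eqref{eq:ideal}, we may take $F=\langle s,s\rangle t_it_j$. The divisor of $f_F$ has degree zero on the curves above, so
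\[
\sum_Zn_Z\,\frac{b_{Z,i}\,b_{Z,j}\,(b_Z\cdot p)^2}{h(a,b_Z)}=0\qquad\text{for all }i,j,p.
\]
The forms $t_it_j(t\cdot p)^2$ span all quartic forms, and (A1) gives the claim. If $D$ does not dominate the second factor, we use (A2) instead.

Suppose now that $D$ dominates both factors. Let $K_1,K_2\subset k(D)$ be the algebraic closures in $k(D)$ of the two copies of $k(B)$. By Lemma \ref{lem:special}, no zero or pole of $f_F$ on $\widetilde D$ dominates either factor. The generic fibres of the two projections $\widetilde D\to B$ are normal and proper, so $f_F\in K_1\cap K_2$ for all $F$. The fields $K_1$ and $K_2$ have transcendence degree $4$, and together they generate $k(D)$, of transcendence degree $7$. Hence $K_1\cap K_2$ has transcendence degree at most one. As $f$ is not constant, $K_1\cap K_2=k(C)$ for a smooth projective curve $C$.

For $P\in C$, let $\Delta_P$ be the push-forward to $S$ of the fibre over $P$ of the rational map $\widetilde D\dashrightarrow C$. These cycles are effective and algebraically equivalent. They are non-zero for general $P$, and hence for all $P$. We have
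\[\dv(f)=\sum_P\ord_P(f)\,\Delta_P .\]
Let $P$ be a point with $\ord_P(f)\neq0$, and apply Lemma \ref{lem:special} to each component of $\Delta_P$. We find that $\ord_P(f)=n_Pv_{a,b}$ and that $\Delta_P$ is a sum of $m_P>0$ translates of $\Gamma_a\times\Gamma_b$, for a single pair $(a,b)$. The degree of $\Delta_P$ on the surface $E\times E\to S$ given by $p,q\in\Z^4$ is $m_P(a\cdot p)^2(b\cdot q)^2$. It does not depend on $P$, so neither do $m_P$, $\pm a$ and $\pm b$. Since $\sum_P\ord_P(f)=0$, we get $\sum n_P=0$. Therefore $\phi(\dv(f))=\sum n_Pm_P\,\phi(a,b)=0$.
\end{proof}

\begin{proposition}\label{prop:detect}
Let $k$ be any field and let $\phi$ be admissible. There is a homomorphism $\phi_\ast$ on $\Xi$ with $\phi_\ast(\xi_{a,b})=\phi(a,b)$ for all $a,b\in\Lambda_1$.
\end{proposition}
\begin{proof}
Suppose that $\sum n_{a,b}\xi_{a,b}=0$. We must show that $\sum n_{a,b}\phi(a,b)=0$, and for this we may assume that $k$ is algebraically closed. Put
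\[\eta=\sum n_{a,b}\,v_{a,b}\otimes\{g_a(x),g_b(y)\}\in L\otimes K_2(K).\]
The first expression in \eqref{eq:xi} lifts $\sum n_{a,b}\xi_{a,b}$ to a class $\widetilde\xi\in A^1(\mathcal V_K,K_3)$. By localization, $\widetilde\xi$ is the push-forward of some $\theta\in A^0(\mathcal Y_K,K_2)$, with components $\theta_j\in K_2(k(\mathcal Y_j))$.

Let $D\subset S$ be a prime divisor. We claim that
\[A^0(\mathcal Y_{k(D)},K_1)=(k(D)^\ast)^N=L\otimes k(D)^\ast .\]
The $j$-th component of an element on the left is a function on $(\mathcal Y_j)_{k(D)}$ whose divisor is a combination of the intersections with the other $\mathcal Y_{j'}$. These intersections have classes $[u(v_{j'})]$ in $\Pic(J_{k(D)})$, which are linearly independent by Lemma \ref{lem:special}. So the function is a unit on a vector bundle over $J_{k(D)}$, and hence constant. This proves the claim.

The residue of $\theta$ along $D$ is therefore an element $f_D\in L\otimes k(D)^\ast$, and it is zero for almost all $D$. Moreover,
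\begin{equation}\label{eq:dd}
\sum_D\dv(f_D)=0 .
\end{equation}
To see this, apply two differentials of the Gersten complex of $\mathcal Y_j$ to $\theta_j$, and take the coefficient of the preimage of a subvariety of codimension two in $S$. The horizontal residues of $\theta_j$ do not contribute. Indeed, they lie on the divisors $\mathcal Y_j\cap\mathcal Y_{j'}$, which contain no fibre of $\mathcal Y_j\to S$.

Next, take the residue of $\widetilde\xi$ along $D$, and then along a prime divisor $Z\subset\widetilde D$. The result lies in $\Pic(\mathcal V_{k(Z)})=\Pic(J_{k(Z)})$. We may compute it from $\eta$ or, since residues commute with push-forward \cite{Ro}, from $\theta$. This gives
\begin{equation}\label{eq:residue}
u_1(\ord_Z\partial_D\eta)|_Z=u(\ord_Zf_D)|_Z\quad\text{in }J(k(Z)).
\end{equation}

Call $D$ auxiliary if it is $\Gamma_e\times B$ or $B\times\Gamma_e$ with $e$ auxiliary. For every other $D$, we define a special element $f'_D$ as follows.
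\begin{itemize}
\item If $D=B\times\Gamma_b$ with $b\in\Lambda_1$, then $\partial_D\eta=\pm\sum_an_{a,b}v_{a,b}\otimes g_a(x)$, with a sign that does not depend on $b$. Each $u_2(v_{a,b})$ vanishes on $D$. By \eqref{eq:residue}, $f'_D=f_D-\partial_D\eta$ is special.
\item If $D=\Gamma_a\times B$ with $a\in\Lambda_1$, then $\partial_D\eta=\mp\sum_bn_{a,b}v_{a,b}\otimes g_b(y)$. Each $u_1(v_{a,b})$ vanishes on $D$. By \eqref{eq:residue}, $f'_D=f_D$ is special.
\item In all other cases $\partial_D\eta=0$, and $f'_D=f_D$ is special by \eqref{eq:residue}.
\end{itemize}
By \eqref{eq:dd}, we have
\[
\sum_{D\text{ not auxiliary}}\dv(f'_D)=\mp\sum n_{a,b}\,v_{a,b}[\Gamma_a\times\Gamma_b]+R,
\]
where the cycle $R$ is supported on the auxiliary divisors. It is a difference of special cycles, so it is special, and $\phi(R)=0$ by (A3). By Lemma \ref{lem:divisor}, $\phi$ vanishes on the left side. This completes the proof.
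\end{proof}

\subsection{The divisible classes}
Fix a prime $\ell$ and let
\[Q_\ell=\{\sigma\in\{1\}\times\Z_\ell^3\mid\langle\sigma,\sigma\rangle=0\}.\]
This set is non-empty: $-1$ is a sum of two squares in $\Z_\ell$ for odd $\ell$, and $-7$ is a square in $\Z_2$. By the implicit function theorem, it is Zariski dense in the smooth quadric surface $\langle s,s\rangle=0$. In particular it is infinite.

The map $a\mapsto\ul a$ extends by continuity to $\{1\}\times\Z_\ell^3\to\Pi\otimes\Z_\ell$, and we extend $\Theta$ $\Z_\ell$-linearly. Let $\sigma\in Q_\ell$ and $r\geq0$. Choose $a,b\in\Lambda_1$ so close to $\sigma$ that
\[a\equiv b\equiv\sigma\pmod{\ell^r}\quad\text{and}\quad\ul a\equiv\ul b\equiv\ul\sigma\pmod{\ell^r\,\Pi\otimes\Z_\ell}.\]
Then $\ell^r$ divides $h(a,b)$, and we define
\[
\gamma_r(\sigma)=\frac{h(a,b)}{\ell^r}\,\xi_{a,b}+\Theta\Bigl(\frac{\ul\sigma\otimes\ul\sigma-\ul a\otimes\ul b}{\ell^r}\Bigr)\in\Xi\otimes\Z_\ell .
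\]

\begin{lemma}\label{lem:gamma}
The class $\gamma_r(\sigma)$ does not depend on the choice of $a$ and $b$. We have $\ell\gamma_{r+1}(\sigma)=\gamma_r(\sigma)$ and $\gamma_0(\sigma)=\Theta(\ul\sigma\otimes\ul\sigma)$.
\end{lemma}
\begin{proof}
Replace $a$ by another choice $a'$, and put $w=(\ul a'-\ul a)/\ell^r\in\Pi$. By Lemma \ref{lem:relations}, the first summand changes by $\Theta_b(w)=\Theta(w\otimes\ul b)$. The second changes by $-\Theta(w\otimes\ul b)$. The same argument applies to $b$. The two formulas now follow from the definition, using the same pair $(a,b)$ for $r$ and $r+1$.
\end{proof}

\begin{corollary}[=Theorem \ref{thm:C}]\label{cor:C}
The group $\Xi$ contains $(\QZ)^{\oplus\N}$ for every prime $\ell$. It also contains a class of infinite order that vanishes in $H^4_{cont}(X,\Q_\ell(3))$ for every $\ell$.
\end{corollary}
\begin{proof}
Let $n_0$ be the product of the integers $\langle e,e\rangle$ over all auxiliary $e$, and let $\psi\in n_0\Z_\ell[z_1,z_2,z_3]$ be a polynomial of arbitrary degree. For primitive $a$, put $\psi(a)=\psi(a_1/a_0,a_2/a_0,a_3/a_0)$ if $\ell\nmid a_0$, and $\psi(a)=0$ otherwise. Define
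\[\phi^\psi(a,b)=\frac{a_0^4\,b_0^4\,\psi(a)}{h(a,b)}\in\QZ .\]
This function satisfies (A1), because for fixed $a$ the numerator is a quartic form in $b$. The vectors $a$ and $b$ define the same point of $\mathbb P^3(\Z/h(a,b))$, so $\psi(a)\equiv\psi(b)$ modulo $h(a,b)\Z_\ell$. We may thus replace $\psi(a)$ by $\psi(b)$, which gives (A2). If $a$ or $b$ is auxiliary, then $h(a,b)$ divides $n_0$, which gives (A3).

By Proposition \ref{prop:detect}, we obtain a $\Z_\ell$-linear map $\phi^\psi_\ast\colon\Xi\otimes\Z_\ell\to\QZ$. It kills each $h(a,b)\xi_{a,b}$, and hence the image of $\Theta$. Therefore
\begin{equation}\label{eq:value}
\phi^\psi_\ast(\gamma_r(\sigma))=\psi(\sigma)/\ell^r .
\end{equation}

Let $\mathcal R$ be the kernel of the map
\[\bigoplus_{\sigma\in Q_\ell}\Z_\ell\longrightarrow\Pi\otimes\Pi\otimes\Z_\ell,\qquad(n_\sigma)\longmapsto\sum n_\sigma\,\ul\sigma\otimes\ul\sigma .\]
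It has infinite rank, because $Q_\ell$ is infinite. For $(n_\sigma)\in\mathcal R$, Lemma \ref{lem:gamma} shows that the classes $\sum n_\sigma\gamma_r(\sigma)$, $r\geq0$, form an element of the Tate module of $(\Xi\otimes\Z_\ell)[\ell^\infty]=\Xi[\ell^\infty]$. If this element is zero, then \eqref{eq:value} gives $\sum n_\sigma\psi(\sigma)=0$ for all $\psi$, and so all $n_\sigma$ are zero. The Tate module thus has infinite rank, and $\Div\Xi$ is an infinite direct sum of copies of $\QZ$. This proves the first claim.

For the second claim, let $G=s_0s_1s_2s_3$. The function $\phi(a,b)=G(a)G(b)/h(a,b)\in\Q$ is admissible. Let $U\subset\mathcal P\otimes\mathcal P$ be the annihilator of those forms $F(s,t)$ of bidegree $(4,4)$ for which $F(s,s)$ is divisible by $\langle s,s\rangle$. Since $G(s)G(t)$ is not such a form, there is $w\in U\cap(\Pi\otimes\Pi)$ that does not vanish on it. Then $\phi_\ast(\Theta(w))\neq0$, so $\Theta(w)$ has infinite order.

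For every $\ell$, Zariski density of $Q_\ell$ shows that $U\otimes\Q_\ell$ is spanned by the elements $\ul\sigma\otimes\ul\sigma$ with $\sigma\in Q_\ell$. So a non-zero multiple of $\Theta(w)$ lies in the $\Z_\ell$-span of the classes $\gamma_r(\sigma)$. This span is $\ell$-divisible, and by Lemma \ref{lem:div} it maps to zero in $H^4_{cont}(X,\Z_\ell(3))$.
\end{proof}

\begin{corollary}[=Theorem \ref{thm:B}]
Let $i>n\geq2$ and $c=i-n-1$. Put $X'=X\times\mathbb G_m^{n-2}$ and $X''=X'\times\mathbb P^c$. For every prime $\ell$, the group $\CH^i(X'',n)$ has a subgroup isomorphic to $(\QZ)^{\oplus\N}$ on which $\alpha^{i,n}_{X''}$ is injective and $\lambda^{i,n}_{X''}$ is zero.
\end{corollary}
\begin{proof}
Multiplication by the coordinates of $\mathbb G_m^{n-2}$ embeds $\CH^3(X,2)$ into $\CH^{n+1}(X',n)$, with a left inverse given by residues. By Lemma \ref{lem:BL}, the latter group is $H^{n+2}_L(X',\Z(n+1))$.

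Embed $X'$ in $X''$ as $W=X'\times\{0\}$. The push-forward from $W$ is the product with the class of a point of $\mathbb P^c$. This product is injective on Lichtenbaum cohomology, by the projective bundle formula. (That formula holds integrally because it holds with rational and with finite coefficients; see \cite{Gr} for coefficients divisible by the characteristic.) Hence the composite
\[\CH^3(X,2)\longrightarrow\CH^i(X'',n)\longrightarrow H^{2i-n}_L(X'',\Z(i))\]
is injective.

The divisible subgroup generated by the classes $\sum n_\sigma\gamma_r(\sigma)$, $(n_\sigma)\in\mathcal R$, contains $(\QZ)^{\oplus\N}$, by the proof of Corollary \ref{cor:C}. It is the image of the corresponding divisible subgroup over the finitely generated field $k_0(S)$, where $k_0$ is the prime field. By Proposition \ref{prop:key} over $k_0(S)$, the map $\lambda^{i,n}_{X''}$ vanishes on its image in $\CH^i(X'',n)$. By the previous paragraph, $\alpha^{i,n}_{X''}$ is injective there.
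\end{proof}

\begin{thebibliography}{CTSS}
\bibitem[Ale]{Ale} T. Alexandrou, \emph{Two cycle class maps on torsion cycles}, arXiv:2401.11014.
\bibitem[AS]{AS} T. Alexandrou and S. Schreieder, \emph{On Bloch's map for torsion cycles over non-closed fields}, Forum Math. Sigma \textbf{11} (2023).
\bibitem[AZ]{AZ} T. Alexandrou and L. Zhou, \emph{Torsion higher Chow cycles modulo $\ell$}, arXiv:2503.20004.
\bibitem[Bl79]{Bl79} S. Bloch, \emph{Torsion algebraic cycles and a theorem of Roitman}, Compositio Math. \textbf{39} (1979), 107--127.
\bibitem[Bl94]{Bl94} S. Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. \textbf{3} (1994), 537--568.
\bibitem[BO]{BO} S. Bloch and A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{7} (1974), 181--201.
\bibitem[CTSS]{CTSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and C. Soul\'e, \emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J. \textbf{50} (1983), 763--801.
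\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and S. Schreieder, \emph{Divisibility phenomena in motivic Bloch--Ogus theory}, arXiv:2605.22494.
\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.
\bibitem[GL00]{GL00} T. Geisser and M. Levine, \emph{The K-theory of fields in characteristic $p$}, Invent. Math. \textbf{139} (2000), 459--493.
\bibitem[GL01]{GL01} T. Geisser and M. Levine, \emph{The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky}, J. Reine Angew. Math. \textbf{530} (2001), 55--103.
\bibitem[GoL]{GoL} A. B. Goncharov and A. M. Levin, \emph{Zagier's conjecture on $L(E,2)$}, Invent. Math. \textbf{132} (1998), 393--432.
\bibitem[Gr]{Gr} M. Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France \textbf{21} (1985).
\bibitem[GS1]{GS1} M. Gros and N. Suwa, \emph{Application d'Abel--Jacobi $p$-adique et cycles alg\'ebriques}, Duke Math. J. \textbf{57} (1988), 579--613.
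\bibitem[GS2]{GS2} M. Gros and N. Suwa, \emph{La conjecture de Gersten pour les faisceaux de Hodge--Witt logarithmique}, Duke Math. J. \textbf{57} (1988), 615--628.
\bibitem[Ja88]{Ja88} U. Jannsen, \emph{Continuous \'etale cohomology}, Math. Ann. \textbf{280} (1988), 207--245.
\bibitem[Ja90]{Ja90} U. Jannsen, \emph{Mixed motives and algebraic K-theory}, Lecture Notes in Math. 1400, Springer, 1990.
\bibitem[Ka06]{Ka06} B. Kahn, \emph{Sur le groupe des classes d'un sch\'ema arithm\'etique}, Bull. Soc. Math. France \textbf{134} (2006), 395--415.
\bibitem[Ka12]{Ka12} B. Kahn, \emph{Classes de cycles motiviques \'etales}, Algebra Number Theory \textbf{6} (2012), 1369--1407.
\bibitem[Ka23]{Ka23} B. Kahn, \emph{On the injectivity and non-injectivity of the $l$-adic cycle class maps}, arXiv:2307.13281.
\bibitem[Le]{Le} M. Levine, \emph{Techniques of localization in the theory of algebraic cycles}, J. Algebraic Geom. \textbf{10} (2001), 299--363.
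\bibitem[RS]{RS} A. Rosenschon and V. Srinivas, \emph{\'Etale motivic cohomology and algebraic cycles}, J. Inst. Math. Jussieu \textbf{15} (2016), 511--537.
\bibitem[Ro]{Ro} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.
\bibitem[SS]{SS} F. Scavia and F. Suzuki, \emph{Non-injectivity of the cycle class map in continuous $\ell$-adic cohomology}, arXiv:2208.06713.
\bibitem[Sh]{Sh} A. Shiho, \emph{On logarithmic Hodge--Witt cohomology of regular schemes}, J. Math. Sci. Univ. Tokyo \textbf{14} (2007), 567--635.
\bibitem[Vo]{Vo} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.
\end{thebibliography}
\end{document}
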